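\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,hyperref}
\usepackage[margin=1in]{geometry}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\Eig{\mathcal{E}}
\def\vt{\vartheta}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Mixing and spectrum of random substitutions\\ through the multi-type coalescent point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A random substitution repeatedly replaces each letter by an independent random word. Its long-run statistics form a stationary process, the frequency measure. We view this process as the standing population of a planar multi-type branching tree, and use the coalescent point process of the tree to locate its Pinsker factor. For every primitive random substitution, mixing is equivalent to the Kolmogorov property. Unless the rule is geometrically compatible, the frequency measure is a Bernoulli shift times a finite cycle.

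On two letters we settle the spectral type: a rule that is not deterministic has no singular continuous spectrum, whether or not its inflation factor is a Pisot number. As examples, the random Fibonacci system is the golden rotation times a Bernoulli shift, a random non-Pisot rule is mixing, and Li's expansion-modification system is Bernoulli.
\end{abstract}

\noindent\textit{Running head.} Mixing and spectrum of random substitutions.\\
\textit{MSC Subject Classification (2020).} 37A25, 37A30, 37A35, 37B10, 52C23, 60J80.

\tableofcontents

\section{Introduction}

Physicists model quasicrystals by substitutions, which replace each letter (or tile) by a prescribed word and are then iterated. Godr\`eche and Luck \cite{GL} chose the word at random, independently for each tile, to obtain structures with both long-range order and positive entropy. For a random mixture of the two Fibonacci rules they predicted a diffraction pattern of Bragg peaks on an absolutely continuous background. Iterated random replacements go back to Peyri\`ere \cite{Pey}, and Li \cite{Li} used them to show how duplication and mutation create long-range correlations in sequences.

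The statistics of a random substitution are described by a shift-invariant measure, called the frequency measure. Gohlke and Spindeler \cite{GS} proved that it is ergodic. Its entropy is studied in \cite{GMRS}, and topological mixing of its support in \cite{MRST}. Baake, Spindeler and Strungaru \cite{BSS} proved the prediction of Godr\`eche and Luck for the random noble means and period doubling rules, whose inflation factors are Pisot numbers; see also \cite{Goh}. Decay of pair correlations is known for Li's model \cite{SU} and for certain rules of constant length \cite{MTU}.

Three basic questions have, to our knowledge, remained open. When is the frequency measure mixing? Can its spectrum have a singular continuous part? Which measure-preserving system is it? For deterministic rules mixing is impossible \cite{DK}, and singular continuous spectrum is common. For random rules the first two questions were open already on two letters, and the third even for the random Fibonacci rule.

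There are two obstacles. The letters of an iterated random word usually do not determine the tree that produced them. Also, that tree is Markov from one generation to the next, while the shift moves along a generation. A way round both comes from phylogenetics. Popovic and Rivas \cite{PR}, extending \cite{LP}, read a multi-type population from left to right, recording the coalescence time of each pair of neighbours and the types on the lineage between them. We construct a two-sided stationary version of this process and determine its remote past. Statements about the letters then follow by passing to a factor.

Section 2 gives results for any alphabet: mixing is equivalent to the Kolmogorov property, singular continuous spectrum is excluded under either of two combinatorial conditions, and a Bernoulli factor splits off in two large classes. On two letters every non-deterministic rule satisfies one of the two conditions. Section 3 treats this case, where the picture of Godr\`eche and Luck holds for all observables.

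\section{Coalescent Model and General Results}

\subsection{Random substitutions}

Let $\A$ be a finite alphabet. A \emph{random substitution} $\vt$ assigns to each $a\in\A$ a random non-empty word $\vt(a)$ with finitely many possible values. It acts on a word by acting independently on its letters. Thus $\vt^n(a)$ is generation $n$, read from left to right, of a planar multi-type Galton--Watson tree with root of type $a$. We write $\P_a$ for the law of this tree, cut at a depth that will be clear from the context, and $|t|$ for the number of leaves of a tree $t$. A value taken with positive probability is a \emph{realisation}.

Let $|w|_y$ count the occurrences of $y$ in the word $w$, and let $M_{ab}=\E|\vt(a)|_b$. Throughout, $M$ is primitive with Perron eigenvalue $\lambda>1$. Its positive eigenvectors $Mu=\lambda u$ and $vM=\lambda v$ are normalised by $v\cdot\bm 1=v\cdot u=1$. The \emph{frequency measure} is the shift-invariant probability $\mu$ on $\A^{\Z}$ given by
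$$\mu[w]=\lim_{n\to\infty}\frac{\E|\vt^n(a)|_w}{\E|\vt^n(a)|}.$$
The limit exists and does not depend on $a$ \cite{GS}.

Extend any $L:\A\to(0,\infty)$ additively to words. Call $L$ \emph{admissible} if $L(\vt^n(a))$ is a constant $L_n(a)$ for all $n$ and $a$. We say that $\vt$
\begin{itemize}
\item has \emph{fixed lengths} if $L\equiv1$ is admissible, and \emph{random lengths} otherwise;
\item is \emph{geometrically compatible} if $u$ is admissible, that is, $u(\vt(a))=\lambda u_a$ a.s.\ for all $a$;
\item is \emph{compatible} if all the counts $|\vt(a)|_b$ are non-random;
\item is of \emph{Pisot type} if it is compatible and all eigenvalues of $M$ but $\lambda$ have modulus less than $1$.
\end{itemize}
If $L$ is admissible, then $L_n(\vt(a))=L_{n+1}(a)$ and $\lambda^{-n}L_n=\lambda^{-n}M^nL\to(v\cdot L)u$, so $u$ is admissible too. For such $L$, the \emph{tiling flow} $X_L$ is the suspension of $\mu$ in which the letter $a$ has length $L(a)$. For random lengths, $\delta\ge1$ denotes the greatest common divisor of all differences between the lengths of two realisations of the same $\vt^n(a)$.

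Let $\Gamma$ be the graph on $\A$ in which $b\ne c$ are joined when some $\vt^k(a)$ has two realisations of the form $pby$ and $pcy'$, where the words $p,y,y'$ may be empty. This is Adian's graph of the relations ``all realisations of $\vt^k(a)$ are equal''; see \cite{HK}.

We use the following facts from \cite{Gla}. The \emph{Pinsker factor} of an ergodic system is its largest factor of zero entropy. By the Rokhlin--Sinai theorem it equals both the remote past and the remote future of any generator of finite entropy. Its orthogonal complement in $L^2$, if non-zero, has countable Lebesgue spectrum. A system is \emph{Kolmogorov} (K) if its Pinsker factor is trivial, and it is then mixing of all orders. The \emph{Kronecker factor} is generated by the eigenfunctions. We write $e(s)=e^{2\pi is}$, name an eigenvalue $e(\alpha)$ by $\alpha$, and count the one-point system as a Bernoulli shift.

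\subsection{The stationary coalescent point process}

Put the standing population at level $0$ and its ancestors at levels $1,2,\dots$. Following \cite{PR}, let $A_i$ be the level of the most recent common ancestor of the individuals $i$ and $i+1$. Let $\bm A_i$ list the types of the ancestors of $i+1$ at levels $0,\dots,A_i-1$. The sequence $(\bm A_i)$ is the \emph{multi-type coalescent point process}.

In \cite{PR} it is read off from a Markov chain. At each level the chain stores the children of the current ancestor that lie on or to the right of the current lineage. To move one step to the right, it discards a child at level $A_i$ and descends the left edge of a fresh tree. We need a version indexed by $\Z$ that is stationary under this move. We build it along a size-biased spine, as in \cite{Ald,KLPP}.

Give the leaf $0$ a type $a_0$ with law $v$. Given $a_{n-1}=b$, choose its parent's type $a_n=a$, the word $w$ of that parent's children, and a position $j$ with $w_j=b$, with probability
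$$\frac{v_a\,\P(\vt(a)=w)}{\lambda v_b}.$$
Attach independent Galton--Watson trees of depth $n-1$ to the other letters of $w$. Let $t_n$ be the subtree below the level-$n$ ancestor of $0$, let $I_n$ be its interval of leaves, and let $i_n=-\min I_n$. Multiplying the transition probabilities gives
\begin{equation}\label{spine}
\P(a_n=a,\ t_n=t,\ i_n=i)=\lambda^{-n}v_a\,\P_a(t),\qquad 0\le i<|t|.
\end{equation}
Given $a_n$, the rest of the tree is independent of $\F_n:=\sigma(t_n,i_n)$.

Let $(\Omega,\P)$ be the resulting space of trees, $x_i$ the type of the leaf $i$, and $T$ the map that moves the origin one leaf to the right. A node with its type and its interval of leaves is a \emph{tile}, and the subtree below it is its \emph{filling}. Let $\G_n$ be the $\sigma$-algebra generated by the tiles of level at least $n$. Write $\Pi$ for the Pinsker factor of $(\Omega,\P,T)$. The Pinsker factor of $\mu$ is then $\Pi_\mu=\Pi\cap\sigma(x)$, once we know that $x$ has law $\mu$.

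\begin{prop}\label{model}
(a) $T$ preserves $\P$ and is ergodic, and $x=(x_i)_{i\in\Z}$ has law $\mu$.

(b) Given $\G_n$, the fillings of the level-$n$ tiles are independent. A tile of type $a$ with interval $I$ is filled according to $\P_a(\,\cdot\mid |t|=|I|)$.

(c) $(\bm A_i)$ is a generator of finite entropy, and $\Pi=\bigcap_n\G_n$.
\end{prop}
\textit{Proof in Section \ref{p-model}.}

\subsection{Mixing, spectrum and the Bernoulli property}

If a subtree can change its length, almost no order survives.

\begin{thm}\label{random}
If $\vt$ has random lengths, then $\Pi$ and $\Pi_\mu$ are finite cycles whose orders divide $\delta$. In particular, $\mu$ is K when $\delta=1$.
\end{thm}
\textit{Proof in Section \ref{p-model}.}

\medskip
For admissible $L$, put
$$\Eig_L=\{\alpha\in\R:\ \alpha L_n(a)\to0 \bmod 1\ \text{ for all }a\}.$$
Such sets are familiar from the eigenvalue criteria of Host \cite{Host} and Solomyak \cite{Sol} for deterministic rules.

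\begin{thm}\label{fixed}
Suppose that $\Gamma$ is connected.

(a) If $L$ is admissible, then $\Eig_L$ is countable, and every spectral measure of $X_L$ is the sum of a measure on $\Eig_L$ and an absolutely continuous measure.

(b) If $\vt$ has fixed lengths, then $\Pi_\mu$ is the Kronecker factor of $\mu$, and all eigenvalues lie in $\Eig_{\bm 1}$.

(c) If $\vt$ is geometrically compatible and $\lambda$ is not a Pisot number, then $X_u$ has absolutely continuous spectrum on the orthogonal complement of the constants.
\end{thm}
\textit{Proof in Section \ref{p-spec}.}

\medskip
Diffraction measures are determined by the spectral measures of local functions \cite{BLE}. So under either theorem there is no singular continuous diffraction in the systems concerned. The next result needs no extra hypothesis.

\begin{thm}\label{mixing}
The frequency measure of a primitive random substitution is mixing if and only if it is K.
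\end{thm}
\textit{Proof in Section \ref{p-spec}.}

\begin{thm}\label{bern}
Suppose that either (i) $\vt$ is not geometrically compatible, or (ii) $\vt$ is of Pisot type. Then $\mu$ is isomorphic to the direct product of $\Pi_\mu$ and a Bernoulli shift.

In case (i), $\Pi_\mu$ is a finite cycle, and $\mu$ is Bernoulli when $\delta=1$. In case (ii), if $\Gamma$ is connected, $\Pi_\mu$ is a rotation of a compact abelian group.
\end{thm}
\textit{Proof in Section \ref{p-bern}.}

\section{Special case: Two-letter substitutions}

\subsection{Spectrum and mixing on two letters}

Let $\A=\{a,b\}$, and assume that $\vt$ is not deterministic.

\begin{cor}\label{two}
The Pinsker and Kronecker factors of $\mu$ coincide. Neither $\mu$ nor any tiling flow $X_L$ with admissible $L$ has singular continuous spectrum. For $\mu$, weak mixing, mixing and the K property are equivalent.
\end{cor}

For compatible rules the second eigenvalue $\lambda_2$ of $M$ separates two behaviours. The conditions below parallel those for topological mixing in \cite{KSS,MRST}.

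\begin{cor}\label{twocomp}
Let $\vt$ be compatible.

(a) If $|\lambda_2|<1$, then $\mu$ is a non-trivial group rotation times a Bernoulli shift.

(b) If $|\lambda_2|\ge1$ and $\gcd(|\vt^n(a)|,|\vt^n(b)|)=1$ for all $n$, then $\mu$ is K.
\end{cor}
\textit{Proofs in Section \ref{p-two}.}

\begin{rem}
Corollary \ref{two} fails on three letters. Let each of $a,a'$ go to $ab$ or $a'b$, and let $b$ go to $ba$. Erasing the primes gives the Thue--Morse system, which has a singular continuous spectral component. Here $\Gamma$ has the single edge $\{a,a'\}$.
\end{rem}

\subsection{Comparison of three two-letter models}

A bar separates the alternatives, which may have any positive probabilities.

\begin{prop}\label{examples}
(a) For the random Fibonacci rule $a\mapsto ab\,|\,ba$, $b\mapsto a$, the measure $\mu$ is isomorphic to the circle rotation by $(\sqrt5-1)/2$ times a Bernoulli shift.

(b) For $a\mapsto abbb\,|\,babb$, $b\mapsto a$, the measure $\mu$ is K, and $X_u$ has absolutely continuous spectrum apart from the constants.

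(c) For Li's rule $a\mapsto aa\,|\,b$, $b\mapsto bb\,|\,a$, the measure $\mu$ is Bernoulli.
\end{prop}
\textit{Proof in Section \ref{p-two}.}

\medskip
The deterministic rule $a\mapsto abbb$, $b\mapsto a$ has purely singular diffraction \cite{BFGR}. By (b), an arbitrarily rare transposition removes all of it except the central peak. In (c) the Bernoulli property coexists with the power-law correlations found in \cite{Li,SU}.

\section{Discussion of Results}

The coalescent point process has given us:

(1) the equivalence of mixing and the K property for all primitive random substitutions;

(2) the absence of singular continuous spectrum for rules with random lengths or with connected $\Gamma$, and hence for all non-deterministic rules on two letters; and

(3) the splitting of $\mu$ into its Pinsker factor and a Bernoulli shift, for rules that are not geometrically compatible and for rules of Pisot type.

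Two cases are not settled. We do not identify $\Pi_\mu$ for fixed lengths and disconnected $\Gamma$, a class that contains all deterministic substitutions on two or more letters. We also do not know whether a mixing, geometrically compatible rule, such as that of Proposition \ref{examples}(b), is Bernoulli.

\section{Proofs}

Constants $c,C>0$ do not depend on the levels under consideration. We use the Kesten--Stigum theorem \cite[Ch.~V]{AN}: $\lambda^{-n}|\vt^n(a)|_b\to v_bW_a$ a.s.\ and in $L^2$, where $W_a=\lim\lambda^{-n}u(\vt^n(a))$. Since no lineage dies, $W_a>0$ a.s.

\subsection{Proof of results for the coalescent point process}\label{p-model}

\subsubsection*{Proof of Proposition \ref{model}}
(a) By \eqref{spine}, the leaf $0$ is the first leaf of $I_n$ with probability $\lambda^{-n}$, and likewise the last. Hence $I_n\uparrow\Z$ a.s. The right side of \eqref{spine} does not depend on $i$, so $T$ preserves $\P$. Moreover
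$$\P(x_0\cdots x_{|w|-1}=w)=\lim_n\lambda^{-n}\sum_av_a\E|\vt^n(a)|_w=\mu[w],$$
because $\lambda^{-n}\sum_av_a\E|\vt^n(a)|=1$.

Let $f$ be $\F_m$-measurable. For $n>m$, let $\bar f(t_n)$ be the average of $f$ over all positions of the origin in $t_n$. Apply the Kesten--Stigum theorem to the level-$m$ nodes and the weak law of large numbers to their subtrees. With \eqref{spine} at level $m$, this gives $\bar f\to\E f$ in $\P_a$-probability. The convergence also holds in $\P$-probability, because $\lambda^{-n}|t|$ is bounded in $L^2(\P_a)$. If $g$ is bounded and $T$-invariant, then $\E[gf]=\E[g\bar f(t_n)]\to\E g\,\E f$. So $g$ is constant.

(b) At any level $N>n$, formula \eqref{spine} factorises over the fillings of the level-$n$ tiles in $t_N$. Prescribing the intervals of these tiles prescribes the sizes of the fillings and nothing else about them. Let $N\to\infty$.

(c) The vector $\bm A_i$ lists the nodes whose first leaf is $i+1$, so $(\bm A_i)$ determines the tree. Since $\P(A_i>n)=\lambda^{-n}$, the entropy of $\bm A_0$ is finite. Deleting the first $n$ entries of each $\bm A_i$ gives a generator of $\G_n$, whose entropy tends to $0$. Hence $\bigcap_n\G_n\subset\Pi$.

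Conversely, let $B\in\Pi$, so that $B$ lies in the remote past of $(\bm A_i)$. Given $\G_n$, it is a tail event for the independent fillings in (b). By Kolmogorov's zero-one law, $\P(B\mid\G_n)\in\{0,1\}$. Thus $B\in\G_n$ up to a null set. $\Box$

\subsubsection*{Proof of Theorem \ref{random}}
Let $t,t'$ be two possible trees of depth $k$ with root $a$, and suppose $D=|t'|-|t|>0$. Let $E$ be the event that the leaf $1$ is the first leaf of a level-$k$ node with subtree $t$. Define $E'$ in the same way from $t'$. Let $\Phi:E\to E'$ replace $t$ by $t'$, keeping the leaves $i\le0$ in place.

By \eqref{spine} at high levels, $\Phi$ multiplies measure by the constant $\P_a(t')/\P_a(t)$, so it preserves null sets. Also
$$\bm A_i(\Phi\omega)=\bm A_i(\omega)\quad(i<0),\qquad \bm A_i(T^D\Phi\omega)=\bm A_i(\omega)\quad(i\ge|t|).$$
Any $f\in L^2(\Pi)$ is a function of $(\bm A_i)_{i<0}$, and also a function of $(\bm A_i)_{i\ge|t|}$. Therefore $f(\Phi\omega)=f(\omega)=f(T^D\Phi\omega)$ for a.e.\ $\omega\in E$. That is, $f=f\circ T^D$ a.e.\ on $E'$.

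The same holds for every $f\circ T^j$. So the invariant event $\{f\circ T^j=f\circ T^{j+D}\text{ for all }j\}$ has positive probability, and hence probability one. As this is true for each difference $D$, the map $T^\delta$ acts trivially on $\Pi$. By ergodicity $\Pi$ is a cycle of order dividing $\delta$, and so is its factor $\Pi_\mu$. $\Box$

\subsection{Proof of results on spectrum and mixing}\label{p-spec}

We begin with a standard argument.

\begin{lem}\label{count}
If $L$ is admissible, then $\Eig_L$ is countable. If $\vt$ has fixed lengths and $\alpha\in\Eig_{\bm1}$, then $\chi_\alpha=\lim_ne(\alpha i_n)$ exists and satisfies $\chi_\alpha\circ T=e(\alpha)\chi_\alpha$.
\end{lem}

\subsubsection*{Proof of Lemma \ref{count}}
Choose one realisation of each $\vt(a)$, and let $M'$ be the integer matrix of this choice. Then $L_{n+1}=M'L_n$. For $\alpha\in\Eig_L$ write $\alpha L_n=N_n+\eps_n$, with $N_n\in\Z^\A$ and $\eps_n\to0$. The integer vector $N_{n+1}-M'N_n$ tends to $0$, so it vanishes from some $n_0$ on. Hence $\alpha=\lim N_n(a)/L_n(a)$ is determined by $(n_0,N_{n_0})$, which proves countability.

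Also $\eps_{n+1}=M'\eps_n$ for $n\ge n_0$, so $\eps_n\to0$ geometrically. With fixed lengths, $i_{n+1}-i_n$ is a sum of boundedly many entries of $L_n$. Therefore $e(\alpha i_n)$ converges. Finally $i_n\circ T=i_n+1$ for all large $n$. $\Box$

\medskip
The graph lemma of combinatorics on words \cite{HK} says that words satisfying a connected system of relations commute. We need a version that is stable in $L^2$. Given lengths $\ell(b)>0$ and functions $g(b)\in L^2[0,\ell(b))$, extended by zero, let $g(w)$ be their concatenation along the word $w$.

\begin{lem}\label{graph}
Fix finitely many pairs of words $(w,w')=(pby,pcy')$ whose edges $\{b,c\}$ form a connected graph on $\A$. Suppose that $\max\ell\le R\min\ell$, and that each pair satisfies $\ell(w)=\ell(w')$ and $\|g(w)-g(w')\|\le\eps$. Then
$$\|g(bo)-g(ob)\|\le C\eps\qquad\text{for all letters }b,o,$$
where $C$ depends only on $R$ and the pairs of words.
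\end{lem}

\subsubsection*{Proof of Lemma \ref{graph}}
Let $\tau_s$ be translation by $s$ to the right. Fix $o$ and put
$$K_b=g(bo)-g(ob)=(1-\tau_{\ell(o)})g(b)-(1-\tau_{\ell(b)})g(o).$$
For any word $w$, telescoping gives
\begin{equation}\label{fox}
K_w:=\sum_j\tau_{\ell(w_1\cdots w_{j-1})}K_{w_j}=(1-\tau_{\ell(o)})g(w)-(1-\tau_{\ell(w)})g(o).
\end{equation}
So $\|K_w-K_{w'}\|\le2\eps$ for each of our pairs. After cancelling the prefix $p$, this reads
$$\|K_b-K_c+\tau_{\ell(b)}K_y-\tau_{\ell(c)}K_{y'}\|\le2\eps .$$
Let $N(s)=\max_b\|K_b\|_{L^2(-\infty,s]}$, and let $r$ bound the number of letters in our words. The last inequality gives
$$\|K_b-K_c\|_{L^2(-\infty,s]}\le2\eps+2rN(s-\min\ell).$$
Since $K_o=0$ and the graph is connected,
$$N(s)\le|\A|\big(2\eps+2rN(s-\min\ell)\big).$$
Now $N(0)=0$, and each $K_b$ is supported in $[0,2\max\ell]$. Iterating $\lceil2R\rceil$ times proves the lemma. $\Box$

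\subsubsection*{Proof of Theorem \ref{fixed}}
(a) Let $(S^s)$ be the suspension flow over $(\Omega,\P,T)$ with roof $L(x_0)$. It has $X_L$ as a factor. A level-$n$ node of type $a$ now covers a real interval of length $L_n(a)$. Let $y_n$ be the distance from the origin to the left end of its level-$n$ interval. By \eqref{spine}, the triple $(a_n,t_n,y_n)$ has law
\begin{equation}\label{flow}
(v\cdot L)^{-1}\lambda^{-n}v_a\,\P_a(t)\,dy,\qquad0\le y<L_n(a).
\end{equation}
Let $\G^L_n$ be generated by the types and real intervals of the nodes of level at least $n$, and let $\G^L_\infty=\bigcap_n\G^L_n$. These $\sigma$-algebras are invariant under the flow. As in Proposition \ref{model}(b), given $\G_n^L$ the subtrees below level $n$ are independent, now with the unconditioned laws $\P_a$.

Let $f$ be a bounded function of $(t_m,y_m)$. Such functions are dense in $L^2$. For $n\ge m$ put $f_n=\E[f\mid\G^L_n]$. Then $f_n=g_n(a_n)(y_n)$ for some functions $g_n(a)\in L^2[0,L_n(a))$, and $f_n\to F:=\E[f\mid\G^L_\infty]$.

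\emph{Step 1: the absolutely continuous part.} This step is a dynamical form of the splitting into mean and variance in \cite{GL,BSS}. Let $h=f_n-f_{n+1}$. Given $\G^L_{n+1}$, the function $h$ is centred and depends only on the subtree below the level-$(n+1)$ ancestor of the origin. So $\langle h\circ S^s,h\rangle=0$ for $|s|>\max L_{n+1}$, and the spectral measure of $h$ is absolutely continuous. The same holds for $f-f_m$. These functions span a dense subspace of $L^2(\G^L_\infty)^\perp$. Hence that space has absolutely continuous spectrum.

\emph{Step 2: the relations hold approximately.} By \eqref{flow}, for each $k\ge1$,
$$\|f_n-f_{n+k}\|^2=(v\cdot L)^{-1}\lambda^{-n-k}\sum_av_a\,\E\big\|g_n(\vt^k(a))-g_{n+k}(a)\big\|^2 .$$
The left side equals $\|f_n\|^2-\|f_{n+k}\|^2$, which is summable in $n$. So any two realisations $w,w'$ of $\vt^k(a)$ satisfy
$$\sum_n\lambda^{-n}\|g_n(w)-g_n(w')\|^2<\infty .$$
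They also satisfy $L_n(w)=L_n(w')$. Choose one such pair for each edge of $\Gamma$, and apply Lemma \ref{graph} with $\ell=L_n$. For any fixed $o\in\A$, the functions $K_{n,b}=g_n(bo)-g_n(ob)$ satisfy
\begin{equation}\label{comm}
\sum_n\lambda^{-n}\max_b\|K_{n,b}\|^2<\infty .
\end{equation}

\emph{Step 3: the remaining part is discrete.} Along an orbit, $s\mapsto f_n\circ S^s$ is the concatenation of the functions $g_n(b)$ over the level-$n$ intervals. Let $s_j$ be the left ends of these intervals and $b_j$ their types. Identity \eqref{fox}, applied to longer and longer words, gives
$$f_n-f_n\circ S^{-L_n(o)}=\sum_jK_{n,b_j}(-s_j).$$
Boundedly many terms are non-zero, and by \eqref{flow} the points $s_j$ have intensity $(v\cdot L)^{-1}\lambda^{-n}$. Hence
$$\|f_n-f_n\circ S^{-L_n(o)}\|^2\le C\lambda^{-n}\max_b\|K_{n,b}\|^2.$$
Conditional expectation on $\G^L_\infty$ is a contraction that commutes with the flow and sends $f_n$ to $F$. By \eqref{comm}, the spectral measure $\sigma_F$ therefore satisfies
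\begin{equation}\label{rigid}
\int\sum_n|1-e(\alpha L_n(o))|^2\,d\sigma_F(\alpha)=\sum_n\|F-F\circ S^{L_n(o)}\|^2<\infty .
\end{equation}
This holds for each $o$, so $\sigma_F$ is carried by the countable set $\Eig_L$. The functions $F$ are dense in $L^2(\G^L_\infty)$. Together with Step 1, this proves (a).

(b) Take $L\equiv1$ and let $f$ be $\F_m$-measurable. Then $F=\E[f\mid\Pi]$ by Proposition \ref{model}(c), and $S^1$ acts on it as $T$. By \eqref{rigid}, $T$ has discrete spectrum on $\Pi$, with eigenvalues in $\Eig_{\bm 1}$. The same is true on $\Pi_\mu$. Conversely, the Kronecker factor has zero entropy and so lies in $\Pi_\mu$.

(c) Here $L_n=\lambda^nu$, and $\lambda$ is algebraic, being an eigenvalue of the matrix $M'$ of Lemma \ref{count}. By the Pisot--Vijayaraghavan theorem \cite[Ch.~I]{Sal}, if $\lambda>1$ is algebraic and $\beta\lambda^n\to0\bmod1$ for some $\beta\ne0$, then $\lambda$ is a Pisot number. So $\Eig_u=\{0\}$. The flow is ergodic, and (a) finishes the proof. $\Box$

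\subsubsection*{Proof of Theorem \ref{mixing}}
A K system is mixing. For the converse, Theorem \ref{random} lets us assume fixed lengths. We adapt the argument of Dekking and Keane \cite{DK} to $\Pi$.

Choose a realisation $w$ of some $\vt^k(a)$ in which a letter $b$ occurs twice. Let $y$ be the subword that starts at the first of these occurrences and stops just before the second, and put $s_n=L_n(y)$. Let $E_n$ be the event that $a_{n+k}=a$, that the level-$n$ descendants of this node spell $w$, and that the ancestor of $0$ is the first of the two occurrences. Then
$$\P(E_n\mid\F_n)=c_0\mathbf 1_{\{a_n=b\}},$$
with $c_0>0$ independent of $n$. On $E_n$, the pair $(a_n,i_n)$ is unchanged by $T^{s_n}$.

Let $B\in\Pi$ and $h_n=\P(B\mid\F_n)$, so that $h_n\to\mathbf1_B$ in $L^2$. Since $B\in\G_n$, Proposition \ref{model}(b) shows that $h_n$ is a function of $(a_n,i_n)$. The chain $(a_n)$ is irreducible and aperiodic with stationary law $(v_au_a)_a$, so $\P(B,\,a_n=b)\to v_bu_b\P(B)$. Therefore
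$$\P(B\cap T^{-s_n}B)\ge\E[h_n^2;E_n]-o(1)\longrightarrow c_1\P(B),\qquad c_1=c_0v_bu_b .$$
If $\mu$ is mixing and $\Pi_\mu$ is non-trivial, then $\Pi_\mu$ has no atoms. It then contains a set $B$ with $0<\P(B)<c_1$. As $s_n\to\infty$, the last display contradicts $\P(B\cap T^{-s_n}B)\to\P(B)^2$. $\Box$

\subsection{Proof of the Bernoulli splitting}\label{p-bern}

Let $\bar d_N$ be the transportation distance between laws on $\A^N$ for the normalised Hamming metric. It is jointly convex. We use the following form of Thouvenot's relative theory \cite{Th1,Th2,Th3}; see also \cite{Kie}.

\begin{thm}[Thouvenot]\label{thou}
Let $x$ be a finite-valued stationary process on an ergodic system, and let $\mathcal Z$ be a factor of zero entropy. Suppose that
\begin{equation}\label{vwb}
\lim_{N\to\infty}\E\,\bar d_N\Big(\mathrm{Law}(x_1\cdots x_N\mid\mathcal Z,\,(x_i)_{i\le0}),\ \mathrm{Law}(x_1\cdots x_N\mid\mathcal Z)\Big)=0 .
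\end{equation}
Then $\mathcal Z\vee\sigma(x)$ is the direct product of $\mathcal Z$ and a Bernoulli shift. Every factor of such a product is the direct product of its own Pinsker factor and a Bernoulli shift.
\end{thm}

So it suffices to prove \eqref{vwb} for $\mathcal Z=\Pi$. We do this by matching tiles in two copies of the tree. Repeating a partial match over many scales is the nesting idea of \cite{ORW}; here a zero-one law does the bookkeeping.

Consider two tiles of the same level and type, one in each tree, with intervals $I$ and $I'$. Call them an \emph{$\eps$-pair} if $|I\triangle I'|\le\eps|I\cap I'|$ and their fillings, with the laws of Proposition \ref{model}(b), can be coupled so that the expected number of sites of $I\cap I'$ with different letters is at most $\eps|I\cap I'|$. For $\eps<1$, a tile belongs to at most one such pair.

Let $G_j(\eps)$ be the event that the level-$j$ ancestors of the leaf $0$ form an $\eps$-pair. For $r\in\Z$, let $\rho_r$ be the law of $(\omega,T^r\omega'')$, where $(\omega,\omega'')$ is the relatively independent self-joining of $\P$ over $\Pi$.

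\begin{lem}\label{match}
Suppose that for each $\eps\in(0,1)$ there is $r$ with $\limsup_j\rho_r(G_j(\eps))>0$. Then \eqref{vwb} holds for $\mathcal Z=\Pi$.
\end{lem}

\subsubsection*{Proof of Lemma \ref{match}}
Fix $\eps$ and $r$, and let $H$ be the event that $G_j=G_j(\eps)$ occurs for infinitely many $j$. Then $\rho_r(H)>0$. The event $H$ is $T\times T$-invariant, because the leaves $0$ and $1$ have the same ancestors at high levels. It also belongs to $\bigcap_j\G_j\otimes\G_j$.

Since $\Pi\subset\G_j$, under $\rho_r$ the conditional expectation of $f(\omega)g(\omega')$ given $\G_j\otimes\G_j$ is $\E[f|\G_j](\omega)\,\E[g|\G_j](\omega')$. By Proposition \ref{model}(c) this converges to $\E[f|\Pi](\omega)\,\E[g|\Pi](\omega')$, which is a $\Pi$-measurable function of $\omega$. So $H$ agrees with an invariant event of $\Pi$, and $\rho_r(H)=1$ by ergodicity. Choose $n$ with $\rho_r(\bigcup_{j\le n}G_j)>1-\eps$.

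Sample two trees from $\rho_r$ and go through the levels $j=n,n-1,\dots,0$. Select each $\eps$-pair of level $j$, unless one of its tiles lies below a tile already selected in the same tree. The selection never looks strictly below a selected tile. Hence, given everything it has revealed, the fillings of the selected tiles are independent with the laws of Proposition \ref{model}(b).

Now resample these fillings, independently for different pairs, from the couplings in the definition of an $\eps$-pair. Use the same coupling for pairs that are translates of each other. This gives a stationary joining $\tilde\rho$. Given $\G_n\otimes\G_n$, each tree still has its conditional law given its own $\G_n$.

On $\bigcup_{j\le n}G_j$, the origin lies in $I\cup I'$ for some selected pair. The expected number of disagreements in $I\cup I'$ is at most $2\eps|I\cap I'|$, and the sets $I\cap I'$ of different selected pairs are disjoint. By stationarity,
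$$\tilde\rho(x_0\ne x_0')\le3\eps .$$

Let $\nu$ be the law of $x_1\cdots x_N$ given $\G_n$. Let $\nu'$ be the law of $x'_1\cdots x'_N$ given the $\G_n$-information of the \emph{first} tree. By conditional independence, $\nu'$ is $\Pi$-measurable. The joining shows that $\E\,\bar d_N(\nu,\nu')\le3\eps$.

Conditioning further on $(x_i)_{i\le0}$ affects, among the sites $1,\dots,N$, only those in $I_n$. It therefore moves $\nu$ by at most $|I_n|/N$, which is less than $\eps$ for large $N$. By convexity, each of the two laws in \eqref{vwb} is within $4\eps$ of $\nu'$ on average. So the upper limit in \eqref{vwb} is at most $8\eps$. $\Box$

\medskip
For case (i) we need the length of a tile to be smoothly distributed on its own scale. The Fourier estimate is of the kind used in \cite{DS}. Write $Z_k^b=|\vt^k(b)|$.

\begin{lem}\label{smooth}
Suppose that $\vt$ is not geometrically compatible. For each $\eps>0$ there is $\eta>0$ such that, for all large $k$, all $b$, and all $h\in\delta\Z$ with $|h|\le\eta\lambda^k$, the total variation distance between $Z^b_k$ and $Z^b_k+h$ is at most $\eps$.
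\end{lem}

\subsubsection*{Proof of Lemma \ref{smooth}}
Put $\varphi_k(\alpha)=\max_b|\E\,e(\alpha Z^b_k)|$. We claim that there are $\gamma<1$ and $C$ such that every $0<|\alpha|\le1/(2\delta)$ admits a level $i$ with
\begin{equation}\label{gap}
\lambda^i|\alpha|\le C,\qquad\varphi_i(\alpha)\le\gamma .
\end{equation}

By hypothesis and primitivity, each martingale $\lambda^{-n}u(\vt^n(b))$ has a non-zero increment. So each $W_b$ is non-degenerate, and there is $\beta_0$ with $|\E\,e(\beta W_b)|<1$ for $0<|\beta|\le\beta_0$. For small $\alpha$, choose $i$ with $\lambda^i|\alpha|\in(\beta_0/\lambda,\beta_0]$. Then \eqref{gap} follows from the locally uniform convergence of the characteristic functions of $\lambda^{-i}Z_i^b$.

For the remaining compact set of $\alpha$, let $H_k(b)$ be the group generated by the differences of the values of $Z^b_k$. If $c$ occurs in a realisation of $\vt^m(b)$, then $H_k(c)\subset H_{k+m}(b)$. Finitely many of these groups generate $\delta\Z$. By primitivity, there is thus a level $i$ with $H_i(b)=\delta\Z$ for all $b$. For this $i$ we have $\varphi_i<1$ on that compact set, which proves the claim.

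Let $s_m=\max_b\E\gamma^{Z^b_m}\le\gamma$. Choose $m_0$ with $\P(Z^b_{m_0}\ge2)\ge c$ for all $b$. Then $s_{m+m_0}\le(1-c(1-\gamma))s_m$, so $s_m$ decays geometrically. For $k\ge i$, conditioning on the first $k-i$ generations gives $\varphi_k(\alpha)\le s_{k-i}$. Hence, for some $\kappa>0$ and all $k$,
$$\varphi_k(\alpha)\le C(\lambda^k|\alpha|)^{-\kappa},\qquad0<|\alpha|\le1/(2\delta).$$

Choose an integer $J>2/\kappa$, and then $m$ with $\P(Z^b_m<J)\le\eps/2$ for all $b$. Let $p$ be the law of $Z^b_k$ given a realisation of $\vt^m(b)$ of length at least $J$. Its Fourier transform has modulus at most $\varphi_{k-m}^J$. Both $\varphi_{k-m}$ and $e(\alpha h)$ have period $1/\delta$. By Parseval's identity,
$$\sum_\ell|p(\ell)-p(\ell+h)|^2\le C_mh^2\int\alpha^2\min\big(1,(\lambda^k|\alpha|)^{-2\kappa J}\big)\,d\alpha\le C_m'h^2\lambda^{-3k}.$$
The mass of $p$ above $R\lambda^k$ is at most $C_m/R$. By Cauchy--Schwarz, for $|h|\le\eta\lambda^k$ with $\eta\le1\le R$,
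$$\sum_\ell|p(\ell)-p(\ell+h)|\le C_m''\big(R^{-1}+\eta\sqrt R\big).$$
Take $R$ large and then $\eta$ small. $\Box$

\subsubsection*{Proof of Theorem \ref{bern}}
We check the hypothesis of Lemma \ref{match}. The descriptions of $\Pi_\mu$ then come from Theorems \ref{random} and \ref{fixed}(b).

\medskip\noindent\emph{Case (i).} The lengths are random, so $\Pi$ is a cycle of some order $q$, and $\P\times\P=q^{-1}\sum_{r=0}^{q-1}\rho_r$. It is therefore enough to bound $(\P\times\P)(G_j(\eps))$ from below for large $j$.

Fix a letter $a$, and put $\eps_1=\eps/10$ and $\eps_2=\eps_1/10$. Let $t$ be a tree of depth $j$ with law $\P_a$, and let $p$ be the law of $|t|$. Choose the following constants in turn, for all large $j$.
\begin{itemize}
\item Choose $R$ so that $\lambda^j/R\le|t|\le R\lambda^j$ with probability at least $1-\eps_2/4$.
\item Choose $m$ so that, with probability at least $1-\eps_2/4$, the level $j-m$ of $t$ has at least two nodes, and the first and last of them have at most $\eps_1\lambda^j/R$ leaves together.
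\item Choose $\eta\le\eps_1/R$ so that Lemma \ref{smooth} gives distance at most $\eps_2/4$ at level $j-m$ for shifts up to $\eta\lambda^j$.
\end{itemize}
Let $h,h'\in\delta\Z\cap[-\eta\lambda^j,\eta\lambda^j]$. We couple $t$ with a second tree $t'$ of law $\P_a$. The two are identical except below the first and last nodes of level $j-m$. Using Lemma \ref{smooth}, we arrange that in $t'$ the first of these nodes has $h$ fewer leaves and the last has $h'$ more, except with probability $\eps_2/2$. Let $\mathcal S$ be the event that this succeeds and that the two events in the list occur. Then $\P(\mathcal S)\ge1-\eps_2$.

On $\mathcal S\cap\{|t|=\ell\}$ we have $|t'|=\ell':=\ell-h+h'$.Place $t$ on $I=[s,s+\ell)$ and $t'$ on $I'=[s+h,s+\ell+h')$. Their common parts then sit at the same sites. So at most $\eps_1\ell$ sites of $I\cap I'$ carry different letters, and $|I\triangle I'|\le2\eps_1\ell$.

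Put $\pi(\ell)=\P(\mathcal S,|t|=\ell)\le\min(p(\ell),p(\ell'))$ and $\bar p(\ell)=\max(p(\ell),p(\ell'))$. Call $\ell$ \emph{fine} if $\pi(\ell)>(1-\eps_1)\bar p(\ell)$. Since $\sum_\ell(\bar p(\ell)-\pi(\ell))\le2\eps_2$, the other values of $\ell$ carry $\pi$-mass at most $2\eps_2/\eps_1=1/5$. The fine ones thus carry mass at least $1/2$.

For fine $\ell$, restrict the coupling to $\mathcal S\cap\{|t|=\ell\}$ and divide by $\bar p(\ell)$. The result has mass at least $1-\eps_1$, and its marginals are dominated by the laws of the fillings of $I$ and $I'$. Complete it to a coupling of these laws. The expected number of disagreements is at most $2\eps_1\ell\le\eps|I\cap I'|$. So $I$ and $I'$, with type $a$, form an $\eps$-pair.

By \eqref{spine}, a given interval $I\ni0$ is a level-$j$ tile of type $a$ with probability $\lambda^{-j}v_ap(|I|)$. For each $h,h'$ and fine $\ell$, at least $\lambda^j/(2R)$ values of $s$ put the origin in $I\cap I'$. By Cauchy--Schwarz,
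$$\sum_{\ell\text{ fine}}p(\ell)p(\ell')\ge\sum_{\ell\text{ fine}}\pi(\ell)^2\ge\frac1{4R\lambda^j}.$$
Summing over $h$ and $h'$ gives
$$(\P\times\P)(G_j(\eps))\ge\Big(\frac{\eta\lambda^j}{\delta}\Big)^2\,\frac{\lambda^j}{2R}\,\frac{v_a^2}{\lambda^{2j}}\,\frac1{4R\lambda^j}=\frac{\eta^2v_a^2}{8\delta^2R^2}>0 .$$

\medskip\noindent\emph{Case (ii).} Take $r=0$ and $L\equiv1$. Identical tiles form an $\eps$-pair for every $\eps$. Fix $b$ and let $B_j=\{a_j=b,\ i_j=0\}$, so that $\P(B_j)=\lambda^{-j}v_b$. Since $\{a_j=b,\ i_j=i\}=T^iB_j$,
\begin{equation}\label{pisot}
\rho_0(G_j(\eps))\ge L_j(b)\,\big\|\P(B_j\mid\Pi)\big\|^2 .
\end{equation}
We bound this norm by finding many eigenfunctions that are almost constant on $B_j$.

Write $\R^\A=\R u\oplus V$ with $V=\{y:v\cdot y=0\}$. By hypothesis, $\|M^k|_V\|\le C\beta^k$ for some $\beta<1$. Also $L_k=\lambda^ku+M^ky_0$, where $y_0=\bm1-u\in V$.

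Fix a small $\eta>0$. By the pigeonhole principle on the torus $\R^\A/\Z^\A$, at least $c(\eta)\lambda^j$ integers $h\in[0,\lambda^j/2)$ have $hu$ within $\eta$ of some $N\in\Z^\A$. Write $N=su+y$ with $y\in V$. Then $|s-h|+|y|\le C\eta$. The numbers $\alpha=s\lambda^{-j}$ are therefore distinct modulo $1$, and for $k\ge j$
$$|\alpha L_k-M^{k-j}N|=|\alpha M^ky_0-M^{k-j}y|\le C(\beta^j+\eta)\beta^{k-j}.$$
As $M$ is an integer matrix, $\alpha\in\Eig_{\bm1}$.

On $B_j$, the integer $i_k$ is a sum of boundedly many entries of each of $L_j,\dots,L_{k-1}$. Hence $|\chi_\alpha-1|\le C(\beta^j+\eta)\le1/2$ on $B_j$, for $\eta$ small and $j$ large. The functions $\chi_\alpha$ are orthonormal and $\Pi$-measurable. By Bessel's inequality,
$$\|\P(B_j\mid\Pi)\|^2\ge c(\eta)\lambda^j\big(\tfrac12\lambda^{-j}v_b\big)^2 .$$
Since $L_j(b)\ge c\lambda^j$, the right side of \eqref{pisot} is bounded away from zero. $\Box$

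\subsection{Calculations for two-letter substitutions}\label{p-two}

\subsubsection*{Proof of Corollary \ref{two}}
Suppose that some $L$ is admissible. Two distinct realisations of the image of a letter have the same $L$-length, so neither is a prefix of the other. At their first difference one has $a$ and the other has $b$. Thus $\Gamma$ is connected, and Theorem \ref{fixed} applies. If the lengths are random, Theorem \ref{random} applies to $\mu$.

In both cases $\Pi_\mu$ is the Kronecker factor, and its orthogonal complement has Lebesgue spectrum. Weak mixing makes this factor trivial, which is the K property. $\Box$

\subsubsection*{Proof of Corollary \ref{twocomp}}
(a) The splitting is Theorem \ref{bern}(ii). It remains to find a non-trivial eigenvalue. The vector $\mathbf 1_{\{a\}}-v_a\bm1$ lies in $V$, so the sum of $\mathbf 1_{\{x_i=a\}}-v_a$ over a level-$n$ tile is $O(\beta^n)$. Any interval is a disjoint union of boundedly many tiles of each level. So the ergodic sums of $\mathbf 1_{\{x_0=a\}}-v_a$ are bounded, and this function equals $\phi-\phi\circ T$ for some real $\phi\in L^2(\mu)$. Then $e(\phi)$ is an eigenfunction with eigenvalue $v_a\in(0,1)$.

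(b) Let $\alpha\in\Eig_{\bm1}$. In the proof of Lemma \ref{count} we have $M'=M$, which has no eigenvalue of modulus less than $1$. So $\eps_n=0$ for large $n$. Both $\alpha L_n(a)$ and $\alpha L_n(b)$ are then integers, and $\alpha\in\Z$. By Theorem \ref{fixed}(b), $\Pi_\mu$ is trivial. $\Box$

\subsubsection*{Proof of Proposition \ref{examples}}
(a) Here $v_a=(\sqrt5-1)/2$, and $M$ is invertible over $\Z$. For $\alpha\in\Eig_{\bm1}$, the proof of Lemma \ref{count} gives $N\in\Z^2$ with $N_n=M^nN$ for large $n$. Hence
$$\alpha=\lim_n\frac{v\cdot N_n}{v\cdot L_n}=v\cdot N\in\Z+v_a\Z.$$
The previous proof shows that $v_a$ is an eigenvalue of $\mu$. So the Kronecker factor is the rotation by $v_a$, and Corollary \ref{twocomp}(a) applies.

(b) The eigenvalues of $M$ are $(1\pm\sqrt{13})/2$, both of modulus greater than $1$. The lengths satisfy $L_{n+1}(b)=L_n(a)$ and $L_{n+1}(a)=L_n(a)+3L_n(b)$. By induction $L_n(a)\equiv1\bmod3$, and then $\gcd(L_n(a),L_n(b))=1$. Apply Corollary \ref{twocomp}(b) and Theorem \ref{fixed}(c).

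(c) Geometric compatibility would need $u_b=2u_a$ and $u_a=2u_b$, which is impossible. The realisations of $\vt(a)$ have lengths $2$ and $1$, so $\delta=1$. Apply Theorem \ref{bern}(i). $\Box$

\begin{thebibliography}{99}\small
\bibitem{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BFGR} M. Baake, N. P. Frank, U. Grimm and E. A. Robinson. Geometric properties of a binary non-Pisot inflation and absence of absolutely continuous diffraction. \emph{Studia Math.} 247 (2019).
\bibitem{BLE} M. Baake, D. Lenz and A. van Enter. Dynamical versus diffraction spectrum for structures with finite local complexity. \emph{Ergodic Theory Dynam. Systems} 35 (2015).
\bibitem{BSS} M. Baake, T. Spindeler and N. Strungaru. Diffraction of compatible random substitutions in one dimension. \emph{Indag. Math.} 29 (2018).
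\bibitem{DK} F. M. Dekking and M. Keane. Mixing properties of substitutions. \emph{Z. Wahrsch. Verw. Gebiete} 42 (1978).
\bibitem{DS} S. Dubuc and E. Seneta. The local limit theorem for the Galton--Watson process. \emph{Ann. Probab.} 4 (1976).
\bibitem{Gla} E. Glasner. \emph{Ergodic Theory via Joinings}. Amer. Math. Soc., 2003.
\bibitem{GL} C. Godr\`eche and J. M. Luck. Quasiperiodicity and randomness in tilings of the plane. \emph{J. Stat. Phys.} 55 (1989).
\bibitem{Goh} P. Gohlke. \emph{Aperiodic Order and Singular Spectra}. PhD thesis, Universit\"at Bielefeld.
\bibitem{GMRS} P. Gohlke, A. Mitchell, D. Rust and T. Samuel. Measure theoretic entropy of random substitution subshifts. \emph{Ann. Henri Poincar\'e} 24 (2023).
\bibitem{GS} P. Gohlke and T. Spindeler. Ergodic frequency measures for random substitutions. \emph{Studia Math.} 255 (2020).
\bibitem{HK} T. Harju and J. Karhum\"aki. Many aspects of defect theorems. \emph{Theoret. Comput. Sci.} 324 (2004).
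\bibitem{Host} B. Host. Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable. \emph{Ergodic Theory Dynam. Systems} 6 (1986).
\bibitem{KSS} R. Kenyon, L. Sadun and B. Solomyak. Topological mixing for substitutions on two letters. \emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Kie} J. C. Kieffer. A simple development of the Thouvenot relative isomorphism theory. \emph{Ann. Probab.} 12 (1984).
\bibitem{KLPP} T. Kurtz, R. Lyons, R. Pemantle and Y. Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, Springer, 1997.
\bibitem{LP} A. Lambert and L. Popovic. The coalescent point process of branching trees. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{Li} W. Li. Expansion-modification systems: a model for spatial $1/f$ spectra. \emph{Phys. Rev. A} 43 (1991).
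\bibitem{MTU} C. Maldonado, L. Trejo-Valencia and E. Ugalde. Constant-length random substitutions and Gibbs measures. \emph{J. Stat. Phys.} 171 (2018).
\bibitem{MRST} E. D. Miro, D. Rust, L. Sadun and G. Tadeo. Topological mixing of random substitutions. \emph{Israel J. Math.} 255 (2023).
\bibitem{ORW} D. S. Ornstein, D. J. Rudolph and B. Weiss. Equivalence of measure preserving transformations. \emph{Mem. Amer. Math. Soc.} 262 (1982).
\bibitem{Pey} J. Peyri\`ere. Processus de naissance avec interaction des voisins, \'evolution de graphes. \emph{Ann. Inst. Fourier} 31 (1981).
\bibitem{PR} L. Popovic and M. Rivas. The coalescent point process of multi-type branching trees. \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{Sal} R. Salem. \emph{Algebraic Numbers and Fourier Analysis}. Heath, 1963.
\bibitem{SU} R. Salgado-Garc\'ia and E. Ugalde. Exact scaling in the expansion-modification system. \emph{J. Stat. Phys.} 153 (2013).
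\bibitem{Sol} B. Solomyak. Dynamics of self-similar tilings. \emph{Ergodic Theory Dynam. Systems} 17 (1997).
\bibitem{Th1} J.-P. Thouvenot. Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli. \emph{Israel J. Math.} 21 (1975).
\bibitem{Th2} J.-P. Thouvenot. Une classe de syst\`emes pour lesquels la conjecture de Pinsker est vraie. \emph{Israel J. Math.} 21 (1975).
\bibitem{Th3} J.-P. Thouvenot. Remarques sur les syst\`emes dynamiques donn\'es avec plusieurs facteurs. \emph{Israel J. Math.} 21 (1975).
\end{thebibliography}

\end{document}
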